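\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem*{problem}{Problem}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\bbb}{{\mathfrak b}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\conv}{\operatorname{conv}}

\title[Blow-ups of generic terminal quotient singularities]{Blow-ups of generic terminal quotient singularities in dimension four and higher}
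\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For all four-dimensional terminal cyclic quotient singularities outside a set of density zero, the divisorial contractions to the singular point are classified. Those with terminal total space are weighted blow-ups, and their weights are listed. Those with canonical total space are weighted blow-ups or belong to one explicit non-toric series. All of them satisfy the general elephant conjecture. In every dimension, the generic terminal cyclic quotient singularities having only toric terminal blow-ups are determined.
\end{abstract}

\maketitle

\section*{\bf Introduction}

Let $(X\ni P)$ be a terminal singularity. We consider projective birational morphisms $f\colon (Y,E)\to (X\ni P)$ whose exceptional locus is a prime divisor $E$ with $f(E)=P$, and for which $-K_Y$ is $f$-ample. Following \cite{Kud}, we call $f$ a {\it canonical blow-up} if $Y$ is canonical, and a {\it terminal blow-up} if $Y$ is terminal. The terminal blow-ups are the divisorial contractions to a point in Mori's program. Explicit applications of the Sarkisov program usually begin with a list of them.

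In dimension three, the terminal blow-ups of a terminal toric point are toric in suitable coordinates. This is due to Kawamata \cite{Kaw} for quotient points, to Kawakita \cite{Kawakita} for the smooth point, and to Corti \cite{Corti} for the ordinary double point. Kudryavtsev \cite{Kud} described all canonical blow-ups of these points, including the non-toric ones.

In dimension four the terminal cyclic quotient singularities themselves are known \cite{MMM}, \cite{IVS}, and they are all the $\QQ$-factorial terminal toric singularities \cite{BBBK}. Much less is known about their blow-ups. The available classifications assume something about $f$ in advance, for instance that $Y$ is smooth \cite{Ando}, \cite{Tak}, or that $f$ is a weighted blow-up \cite{SS}.

\begin{problem}
Find all terminal and canonical blow-ups of a given terminal quotient singularity of dimension at least four.
\end{problem}

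We solve this problem for almost all four-dimensional cyclic quotients. A terminal cyclic quotient singularity is called {\it generic} if its invariant Laurent monomials with small exponents are powers of a single one (Definition \ref{defgen}). Here ``small'' depends only on the dimension. In dimension at least four, the non-generic singularities form a proportion $O(1/\varphi(r))$ of the terminal quotients by $\ZZ_r$ (Proposition \ref{count}). A generic singularity of dimension $n$ has coordinates $x_1,\ldots,x_k,z_1,\ldots,z_m$, with $k\ge 2$ and $m\ge 1$, in which the distinguished monomial is $x_1\cdots x_k$. In dimension four this gives the two families
$$
\tfrac1r(1,-1,c_1,c_2)\qquad\text{and}\qquad \tfrac1r(c_1,c_2,c_3,1),\quad c_1+c_2+c_3\equiv 0 \pmod r .
$$

Our main result describes all canonical and terminal blow-ups when $m\le 2$, in any dimension (Theorem \ref{main}). In particular, {\it every terminal blow-up of a generic four-dimensional terminal cyclic quotient singularity is a weighted blow-up}. The weights are listed in Theorem \ref{dim4}. There are infinitely many for the first family and finitely many for the second.

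For $m\le 2$ we also prove Reid's general elephant conjecture for these blow-ups: $|-K_Y|$ has a member with canonical singularities (Corollary \ref{elephant}). The general theory of complements gives only a klt complement of some bounded index \cite{OAI}.

The condition $m\le 2$ is sharp. If $m\ge 3$, then there are always infinitely many non-toric terminal blow-ups (Theorem \ref{alldim}). Thus four is the last dimension in which the terminal blow-ups of all generic points are toric.

The proof uses no classification of exceptional divisors or of the singularities of $Y$. We restrict the ideal of the blow-up to the subspace $Z=\{x_1=\ldots=x_k=0\}$ and study its Newton polyhedron by lifting sections of multiplier ideals. Unless $E$ is toric of the expected form, this produces a convex body of definite size, made of monomial valuations with log discrepancy at most one on $Y$. By genericity the body contains a lattice point. The appeal to lattice-free convex bodies follows the known approach to toric singularities \cite{Bor}, \cite{IVS}. The coordinates of Section \ref{secplane} are a variant of the adapted coordinates of Varchenko \cite{Var} and the superadapted coordinates of Greenblatt \cite{Green}.

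Non-generic points, among them the smooth point, are not treated. For $m\ge 3$ we construct examples but give no classification.

\section{\bf Preliminary results and facts}

We work over $\CC$ and use the terminology of \cite{KM}. The log discrepancy is denoted by $A$, with a subscript when the variety or pair is not $X$.

Throughout, $(X\ni P)=(\CC^n\ni 0)/G$ is a terminal singularity of type $\frac1r(c_1,\ldots,c_n)$. Here $n\ge 3$, and $G=\ZZ_r$ acts freely in codimension one. Since $X$ is smooth in codimension two, every non-trivial element of $G$ moves at least three coordinates. Put $N=\ZZ^n+\ZZ\cdot\frac1r(c_1,\ldots,c_n)$. The dual lattice $M\subset\ZZ^n$ consists of the exponents of the invariant Laurent monomials. The standard basis is $e_1,\ldots,e_n$, and $|w|$ is the sum of the entries of a vector $w$.

Let $(\OO,\mm)$ be the local ring of $\CC^n$ at the origin and $\OO_X=\OO^G$. By {\it coordinates} we mean a regular system of parameters of $\OO$ consisting of semi-invariants, numbered according to their characters. Given coordinates, a vector $w$ with positive entries defines a monomial valuation, also denoted by $w$. If $w\in N$ is primitive, its restriction to $X$ is the order along a divisor with log discrepancy $|w|$.

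A blow-up is determined by the valuation $\ord_E$. It is called {\it toric}, or {\it weighted}, if $\ord_E$ is monomial in some coordinates. A monomial valuation depends only on a finite jet of the coordinates, so analytic coordinates would give the same notion.

Let $E$ be a divisor over $X$ with center $P$. Extend $\ord_E$ to a valuation $v=c\cdot\ord_{E'}$ of the function field of $\CC^n$. For a rational $n$-form $\Omega$ put $\|\Omega\|_v=c(\ord_{E'}\Omega+1)$. The quotient map is \'etale in codimension one, so $\|dy_1\wedge\ldots\wedge dy_n\|_v=A(E)$ for any coordinates $y$. For non-zero rational functions $h_i$ we have
\begin{equation}\label{dlog}
\|\dlog h_1\wedge\ldots\wedge\dlog h_n\|_v\ge 0,
\end{equation}
because this form has at most simple poles. If equality holds, then $v$ is monomial in $h_1,\ldots,h_n$ on the field $\CC(h_1,\ldots,h_n)$, because the log canonical places of a toric pair are toric.

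\begin{lemma}\label{deriv}
Let $y$ be coordinates and $\kappa=A(E)-\sum v(y_i)$. Then $\kappa$ is a non-negative integer, and $v$ is monomial in $y$ if $\kappa=0$. For all $h\in\OO$,
$$
v(\partial h/\partial y_i)\ge v(h)-v(y_i)-\kappa .
$$
\begin{proof}
We have $\kappa=\|\dlog y_1\wedge\ldots\wedge\dlog y_n\|_v$. This form is $G$-invariant, so $\kappa\in\ZZ$. The first two assertions now follow from (\ref{dlog}). For the last one, replace $\dlog y_i$ by $\dlog h$ and apply (\ref{dlog}) again.
\end{proof}
\end{lemma}

For a canonical blow-up write $K_Y=f^*K_X+aE$. Then $a=A(E)-1>0$ and $-E$ is $f$-ample. We fix an integer $q>0$ such that the ideal $\aaa=f_*\OO_Y(-qE)\subset \OO_X$ satisfies
\begin{equation}\label{ideal}
\aaa\,\OO_Y=\OO_Y(-qE),\qquad \aaa^j=f_*\OO_Y(-jqE)\quad\text{for all } j\ge 1,
\end{equation}
and $qE$ is Cartier.

\begin{lemma}\label{test}
Let $f$ be a canonical blow-up and $F$ a divisor with center $P$. Assume that $\ord_F\ge s\cdot\ord_E$ on $\OO_X$. Then $A(F)\ge 1+sa$. The inequality is strict if $Y$ is terminal and $F\ne E$.
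\begin{proof}
We have $A(F)=A_Y(F)+a\ord_F(E)$ and $\ord_F(E)=\ord_F(\aaa)/q\ge s$.
\end{proof}
\end{lemma}

The next statement is a form of \cite[Theorem 1.6]{Kud}.

\begin{proposition}\label{extract}
Let $\bbb\subset\OO_X$ be an ideal with zero set $P$, and let $0<c<1$ be rational. Assume that $A(F)-c\ord_F(\bbb)\ge 1$ for all divisors $F$ with center $P$, with equality for $E$. Then $E$ is the exceptional divisor of a canonical blow-up. If equality holds only for $E$, then the blow-up is terminal.
\begin{proof}
Let $D$ be $c$ times the divisor of a general element of $\bbb$. A log resolution of $\bbb$ shows that $(X,D)$ is klt and that $A_{X,D}(F)\ge 1$ for all exceptional $F$. Equality holds exactly for the divisors giving equality in the hypothesis. By \cite[Corollary 1.4.3]{BCHM} there is a projective birational morphism $Y\to X$, with $Y$ $\QQ$-factorial, which extracts only $E$. Since $X$ is $\QQ$-factorial, its exceptional locus is $E$ and $-E$ is relatively ample. Finally, $A_Y(F)\ge A_{X,D}(F)$.
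\end{proof}
\end{proposition}

We use multiplier ideals $\JJ$ as in \cite{Laz}, and the restriction theorem of Esnault and Viehweg in the following form.

\begin{proposition}\label{restr}
Let $x_1,\ldots,x_k$ be some of the coordinates. Put $T=\{x_1\cdots x_k=0\}$ and $Z=\{x_1=\ldots=x_k=0\}$, where $k<n$. Let $\mathfrak c$ be a formal product of $\mm$-primary ideals with non-negative rational exponents. Then for all rational $0<\eta<1$,
$$
\JJ(Z,\mathfrak c|_Z)\subset \JJ\big(\CC^n,(1-\eta)T;\mathfrak c\big)\cdot\OO_Z .
$$
\begin{proof}
By induction it suffices to restrict to one smooth divisor $H$ on a smooth germ $V$. Replace the remaining data by an effective $\QQ$-divisor $D$ not containing $H$. Let $\pi\colon V'\to V$ be a log resolution of $D+H$, and let $H'$ be the proper transform of $H$. Put $B=K_{V'/V}-\lfloor\pi^*D\rfloor-\pi^*H$. Local vanishing gives $R^1\pi_*\OO(B)=0$. Hence $\pi_*\OO(B+H')$ maps onto $\JJ(H,D|_H)$, as in the proof of \cite[Theorem 9.5.1]{Laz}. The former ideal is contained in $\JJ(V,D+(1-\eta)H)$.
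\end{proof}
\end{proposition}

\section{\bf Generic toric singularities}

We recall Khinchine's flatness theorem \cite{KL}. For each $d$ there is a constant $\omega_d$ with the following property. If the interior of a convex body in $\RR^d$ misses a translate of a lattice, then the body has width at most $\omega_d$ with respect to some non-zero vector of the dual lattice.

Let us say that $X$ is {\it $W$-generic} if the vectors of $M$ whose entries have absolute value at most $W$ span a space of dimension at most one.

\begin{proposition}\label{shape}
There is a number $W_n\ge 2$ such that every $W_n$-generic terminal singularity $X$ has the following properties, up to a permutation of the coordinates.

$1)$ The product $t$ of the first $k$ coordinates is invariant, for some $k$ with $2\le k\le n-1$.

$2)$ Every open ball of radius $1/(220n)$ in the hyperplane $\{w_1+\ldots+w_k=1\}$ contains a point of $N$.
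\begin{proof}
Let $p\in M$ be primitive and $j\in\ZZ$. The points of $N$ in the hyperplane $\{p=j\}$ form a translate of a lattice whose dual is $M/\ZZ p$. Suppose that an open ball of radius $\rho$ in this hyperplane contains none of them. By flatness there is $p'\in M\setminus \ZZ p$ whose component orthogonal to $p$ has length at most $\omega_{n-1}/(2\rho)$. After subtracting a multiple of $p$, the vector $p'$ is bounded in terms of $n$, $\rho$ and the length of $p$. For bounded $p$ and fixed $\rho$ this is impossible once $W_n$ is large.

Let $S=\conv(0,e_1,\ldots,e_n)$. Since $X$ is terminal, the only points of $N$ in $S$ are its vertices. By flatness there is a primitive $p\in M$ with entries of absolute value at most $\omega_n$. There are finitely many possibilities for $p$ and for the slices $S\cap\{p=j\}$, $j\in\ZZ$. By the first paragraph, for large $W_n$ none of these slices has dimension $n-1$.

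Hence the interval $p(S)$ has no integer in its interior. Up to sign, all entries of $p$ are therefore $0$ or $1$. Let $k$ be the number of ones. If $k=1$ or $k=n$, then one of the slices is a facet of $S$, which has been excluded. This proves 1). The first paragraph with $\rho=1/(220n)$ gives 2).
\end{proof}
\end{proposition}

\begin{definition}\label{defgen}
Fix such a number $W_n$. A $W_n$-generic terminal singularity is called {\it generic}. We write its coordinates as $x_1,\ldots,x_k,z_1,\ldots,z_m$, where $t=x_1\cdots x_k$, and say that it has {\it type} $(k,m)$.
\end{definition}

On a generic singularity, an invariant Laurent monomial with exponents of absolute value at most $2$ is a power of $t$. In particular, if $m\ge 2$, then $(z_1/z_2)^2$ is not invariant. Neither is $z_1z_2/y$ for any other coordinate $y$.

\begin{proposition}\label{count}
Let $n\ge 4$. Among the $n$-dimensional terminal quotient singularities with group $\ZZ_r$, the proportion of non-generic ones is at most $C_n/\varphi(r)$. Here $\varphi$ is Euler's function and $C_n$ depends only on $n$.
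\begin{proof}
An isomorphism class is represented by at least $\varphi(r)$ and at most $n!\,\varphi(r)$ vectors $c\in(\ZZ/r)^n$. So we may count vectors. A non-generic $c$ satisfies $\langle p,c\rangle\equiv\langle p',c\rangle\equiv 0\pmod r$ for one of finitely many linearly independent pairs $p,p'\in\ZZ^n$. By the Smith normal form there are $O(r^{n-2})$ such vectors.

On the other hand, the vector $(c,-c,c_3,\ldots,c_n)$ is terminal by the Reid--Tai criterion whenever $\gcd(c,r)=\gcd(c_3,\ldots,c_n,r)=1$. There are at least $6\pi^{-2}\varphi(r)r^{n-2}$ such vectors.
\end{proof}
\end{proposition}

\section{\bf Ideals on toric surfaces}\label{secplane}

We need coordinates on a plane in which several thresholds of one ideal are computed by monomial valuations at the same time.

\begin{proposition}\label{plane}
Let $G$ act on a smooth surface germ $(Z\ni 0)$ with semi-invariant coordinates $z_1,z_2$, and assume that $(z_1/z_2)^2$ is not invariant. Let $I$ be a $G$-stable ideal with zero set $\{0\}$. Then there are semi-invariant coordinates $z_1',z_2'$, which are polynomials in $z_1,z_2$ with linear parts $z_1,z_2$, with the following property. Let $b>0$ and $0\le\gamma_1,\gamma_2\le\frac15$. If the inequality
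\begin{equation}\label{thr}
b\,\xi(I)\le A_Z(\xi)+\gamma_1\xi(z_1')+\gamma_2\xi(z_2')
\end{equation}
holds for all valuations $\xi$ centered at $0$ that are monomial in $z_1',z_2'$, then it holds for all divisorial valuations centered at $0$.
\begin{proof}
Let $w=(w_1,w_2)$ be a pair of coprime positive integers. Let $d_w$ be the greatest common divisor of the initial forms of those $h\in I$ for which $w(h)=w(I)$. It is a semi-invariant of weighted degree at most $w(I)$. Let $\sigma_w$ be the largest multiplicity in $d_w$ of a binomial $z_1^{w_2}-cz_2^{w_1}$, $c\ne 0$. Then
\begin{equation}\label{s1}
w_1w_2\,\sigma_w\le w(I).
\end{equation}
For $w=(1,1)$ the $G$-orbit of such a binomial contains at least three non-proportional elements. Thus
\begin{equation}\label{s2}
3\sigma_w\le w(I)\quad\text{for } w=(1,1).
\end{equation}
We claim that the coordinates can be chosen so that also
\begin{equation}\label{s3}
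2K\sigma_w\le w(I)\quad\text{for } w=(K,1)\text{ and } w=(1,K),\quad K\ge 2 .
\end{equation}

Treat the weights $(K,1)$ in the order $K=2,3,\ldots$. If (\ref{s3}) fails, then some power of $z_1-cz_2^K$ divides $d_w$ and has degree greater than $w(I)/2$. This binomial is unique, hence semi-invariant. Take it as the new $z_1$. Now (\ref{s3}) holds for $(K,1)$. The substitution changes neither the valuation nor the initial forms for the weights with $w_1<Kw_2$. If $I$ contains the $d$-th power of the maximal ideal, then $w(I)\le d$, so nothing has to be done for $K>d$. Then treat the weights $(1,K)$ in the same way. This does not affect the weights with $w_1\ge w_2$. The resulting coordinates are $z_1',z_2'$, and we use them from now on.

Assume (\ref{thr}) for monomial valuations. Then $b\,w(I)\le\frac65(w_1+w_2)$. If $w_1,w_2\ge 2$, then (\ref{s1}) gives $b\sigma_w\le\frac65(\frac12+\frac13)=1$. In the other cases (\ref{s2}) and (\ref{s3}) give $b\sigma_w\le\frac45$ and $b\sigma_w\le\frac9{10}$. So $b\sigma_w\le 1$ for all $w$.

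Let $\xi$ be a non-monomial divisorial valuation centered at $0$. Write $(\xi(z_1'),\xi(z_2'))=\rho w$, with $w$ as above. Let $Z'\to Z$ be the weighted blow-up with weights $w$ and exceptional curve $S$. The center of $\xi$ is a point $Q$ of the open orbit of $S$. Near $Q$ the surface $Z'$ is smooth, and $I\OO_{Z'}=I'\cdot\OO(-w(I)S)$, where $I'|_S$ has order at most $\sigma_w$ at $Q$. By inversion of adjunction,
$$
\xi(I')\le\sigma_wA_{Z',S}(\xi)=\sigma_w\big(A_Z(\xi)-\rho|w|\big).
$$
Hence $b\,\xi(I)\le b\rho\,w(I)+A_Z(\xi)-\rho|w|$. It remains to apply (\ref{thr}) to $\rho w$.
\end{proof}
\end{proposition}

\section{\bf Toric and non-toric blow-ups. Case of point}\label{secex}

In this section $X$ is generic of type $(k,m)$.

\begin{example}\label{ex}
Choose coordinates $x,z$. Let $u=(\theta_1,\ldots,\theta_k,\alpha_1,\ldots,\alpha_m)\in N$ be a vector with positive entries and $|\theta|=1$. We define a valuation $v$ and a semi-invariant $\Phi$ in two cases.

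{\bf A)} Let $v$ be the monomial valuation $u$, and let $\Phi=z_1\cdots z_m$.

{\bf B)} Let $m\ge 2$. Let $g$ be a polynomial in $x,z_3,\ldots,z_m$ which has the same character as $z_1z_2$ and satisfies $u(g)=\alpha_1+\alpha_2$. Let $\kappa$ be a positive integer. Put
$$
\psi=z_1z_2+g,\qquad \Phi=\psi z_3\cdots z_m .
$$
The functions $x,z_1,\psi,z_3,\ldots,z_m$ generate the field $\CC(x,z)$. Let $v$ be the valuation which is monomial in these functions, with
$$
v(x_i)=\theta_i,\qquad v(z_j)=\alpha_j\ \ (j\ne 2),\qquad v(\psi)=\alpha_1+\alpha_2+\kappa .
$$
Since $z_2=(\psi-g)/z_1$, we have $v(z_2)=\alpha_2$.

In both cases $v$ is a $G$-invariant divisorial valuation centered at the origin. It takes integer values on invariants, and $v(t)=1$. So it restricts to $\ord_E$ for a divisor $E$ with center $P$.

In Case B) the divisor $E$ is not toric in any coordinates. Indeed, $\CC[x,z]$ is a free module over $\CC[x,\psi,z_3,\ldots,z_m]$ with basis $1,z_1^i,z_2^i$, $i\ge1$. The initial forms of these elements have the distinct degrees $0,i,-i$ in $z_1$. Therefore the graded ring of $\OO$ with respect to $v$ is
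$$
\CC[x,z,\Psi]/(z_1z_2+g_0),
$$
where $g_0$ is the initial form of $g$. By genericity $g_0$ has no linear term, so this ring is singular. The graded ring of a monomial valuation is a polynomial ring.
\end{example}

\begin{proposition}\label{converse}
Every divisor $E$ of Example $\ref{ex}$ is the exceptional divisor of a canonical blow-up, with discrepancy $a=v(\Phi)$.

In Case {\rm A)} the blow-up is terminal if and only if the simplex $\conv(e_1,\ldots,e_k,u)$ contains no points of $N$ other than its vertices.
\begin{proof}
Up to sign, the form $dx\wedge dz/(t\Phi)$ is the product of the forms $\dlog h$, where $h$ runs over the $n$ functions in which $v$ is monomial. So $A(E)=1+v(\Phi)$. Let $F$ be any divisor with center $P$ and let $v'$ extend $\ord_F$. By (\ref{dlog}),
$$
A(F)\ge v'(t)+v'(\Phi),
$$
and in the case of equality $v'$ is monomial in the same functions as $v$.

Let $y$ run over the coordinates, together with $\psi$ in Case B). Put $s=\min_y v'(y)/v(y)$. For a large and divisible $l$, let $\bbb\subset\OO_X$ be generated by the functions $y^{l/v(y)}$. Then
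\begin{equation}\label{chain}
\frac al\ord_F(\bbb)=sa\le v'(\Phi)\le A(F)-v'(t)\le A(F)-1 .
\end{equation}
Equality holds throughout for $F=E$. Proposition \ref{extract} gives the canonical blow-up.

Consider Case A). If equality holds throughout (\ref{chain}), then $v'$ is monomial, $v'(t)=1$, $v'(z_j)=s\alpha_j$ and $v'(x_i)\ge s\theta_i$. So its weight is a point of $N$ in the simplex. If the vertices are the only such points, then $F=E$ and the blow-up is terminal.

Conversely, let $su+\sum p_ie_i$, with $s+\sum p_i=1$, be another point of $N$ in the simplex. The vectors $e_1,\ldots,e_k,u$ span a cone of the fan of $Y$. So this point defines an exceptional divisor over $Y$ with log discrepancy $1$.
\end{proof}
\end{proposition}

\begin{proposition}\label{nontoric}
If $m\ge 3$, then infinitely many blow-ups of Case {\rm B)} are terminal.
\begin{proof}
Let $N'\subset\frac1r\ZZ^2$ be the image of $N$ under $(\theta,\alpha)\mapsto(\alpha_1+\alpha_2,\alpha_3)$. We first show that the blow-up is terminal if $(v(\psi),\alpha_3)$ is primitive in $N'$.

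Suppose that equality holds throughout (\ref{chain}). Then $v'(t)=1$, $v'(\psi)=s\,v(\psi)$, and $v'(z_j)=s\alpha_j$ for $j\ge 3$. The function $\psi$ has the same character as $z_1z_2$, so $(v'(\psi),v'(z_3))\in N'$. Hence $s$ is a positive integer. As $1=v'(t)\ge s$, we get $s=1$ and $v'(x_i)=\theta_i$. Since $v'$ is monomial in $x,z_3,\ldots,z_m$, we have $v'(g)=u(g)<v'(\psi)$. Thus $v'(z_1z_2)=\alpha_1+\alpha_2$, which forces $v'(z_1)=\alpha_1$. So $v'=v$, and Proposition \ref{extract} applies.

It remains to choose the data. Proposition \ref{shape} gives a positive vector $u\in N$ with $|\theta|=1$. The group $N'/\ZZ^2$ is cyclic, so $\ZZ^2\not\subset pN'$ for every prime $p$. By the Chinese remainder theorem we can increase $\alpha_3$ by an integer and choose $\beta\in\alpha_1+\alpha_2+\ZZ$ so that $(\beta,\alpha_3)\notin pN'$ for all primes $p\mid r$. This persists when multiples of $r$ are added to $\beta$.

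If $p\nmid r$ and $(\beta,\alpha_3)\in pN'$, then $p\mid r\alpha_3$. For these finitely many primes $(r,0)\notin pN'$. Hence there are arbitrarily large $\beta\in\alpha_1+\alpha_2+\ZZ$ with $(\beta,\alpha_3)$ primitive.

No non-trivial element of $G$ fixes all of $x,z_3,\ldots,z_m$. So some monomial $g$ in these variables has the character of $z_1z_2$. Multiplying $g$ by a power of $t$, we make the integer $u(g)-\alpha_1-\alpha_2$ non-negative. Add this integer to $\alpha_1$, and then put $\kappa=\beta-\alpha_1-\alpha_2$ for a large $\beta$ as above.
\end{proof}
\end{proposition}

\section{\bf Main theorems. Case of point}

\begin{theorem}\label{main}
Let $(X\ni P)$ be a generic terminal cyclic quotient singularity of type $(k,m)$ with $m\le 2$.

$1)$ The canonical blow-ups of $(X\ni P)$ are exactly those of Example $\ref{ex}$. In particular, they are all toric if $m=1$.

$2)$ The terminal blow-ups of $(X\ni P)$ are exactly the weighted blow-ups, in some coordinates, with weights $u=(\theta,\alpha)\in N$ such that $|\theta|=1$ and $\conv(e_1,\ldots,e_k,u)$ contains no points of $N$ other than its vertices.
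\begin{proof}
In view of Proposition \ref{converse}, we must show that every canonical blow-up $f$ belongs to Example \ref{ex}, and to Case A) if it is terminal. Let $v$ extend $\ord_E$, and let $a,q,\aaa$ be as in (\ref{ideal}).

Fix $x_1,\ldots,x_k$. Choose the remaining coordinates $z$ so that the integer $\kappa$ of Lemma \ref{deriv} is as small as possible. Put
\begin{gather*}
\theta_i=v(x_i),\qquad \alpha_j=v(z_j),\qquad \mu=v(t),\\
\lambda=A(E)-\mu=|\alpha|+\kappa,\qquad L=\kappa+\mu-1 .
\end{gather*}
The number $\mu$ is a positive integer, and $a=\lambda+\mu-1=|\alpha|+L$. If $L=0$, then $v$ is monomial and $v(t)=1$, which is Case A). So we assume that $L\ge 1$. We will prove that $m=2$, that $Y$ is not terminal, and that we are in Case B).

Let $Z=\{x_1=\ldots=x_k=0\}\subset\CC^n$ and $I=\aaa\,\OO_Z$. If $m=2$, let $z'$ be the coordinates given by Proposition \ref{plane}. They are polynomials in $z$, so $(x,z')$ are coordinates on $\CC^n$. If $m=1$, put $z'=z$. Until the last step, monomial valuations are taken in these coordinates. Put
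$$
\WW=\{w\in\RR_{>0}^m\mid w(I)\ge q\}.
$$
This set is convex and closed in $\RR^m$. It is preserved by adding non-negative vectors.

\begin{lemma}\label{dom}
Let $w\in\WW$ and $\widehat w=(\theta_1+\kappa,\ldots,\theta_k+\kappa,w)$. Then every semi-invariant $h\in\OO$ satisfies $w(h|_Z)\ge v(h)$ and $\widehat w(h)\ge v(h)$.
\begin{proof}
For divisible $j$ we have $h^j\in\aaa^{jv(h)/q}$ by (\ref{ideal}). This gives the first inequality.

Expand $h=\sum_p h_p(z)x^p$ in the completion of $\OO$. Up to a constant, $h_p$ is the restriction to $Z$ of the semi-invariant $\partial_x^ph$. By the first inequality and Lemma \ref{deriv},
$$
w(h_p)\ge v(\partial_x^ph)\ge v(h)-\sum_i p_i(\theta_i+\kappa).
$$
This is the second inequality.
\end{proof}
\end{lemma}

For a non-zero semi-invariant $h_0\in\OO_Z$, let $\nu(h_0)$ be the maximum of $v(h)$ over the semi-invariants $h\in\OO$ with $h|_Z=h_0$. The maximum exists, since these values are discrete and bounded by Lemma \ref{dom}. Put $\nu_j=\nu(z_j')$. Any semi-invariant lifts of the $z_j'$ form coordinates together with $x$. The minimality of $\kappa$ and Lemma \ref{dom} therefore give
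\begin{equation}\label{nu}
\lambda-\sum_j\nu_j\ge\kappa,\qquad w_j\ge\nu_j\quad\text{for all } w\in\WW .
\end{equation}

\begin{lemma}\label{lift}
Let $h_0\in\OO_Z$ be a non-zero semi-invariant vanishing at the origin. Let $b>0$, and let $0<\gamma\le 1$ be rational. Assume that $b\,\xi(I)\le A_Z(\xi)+\gamma\,\xi(h_0)$ for all divisorial valuations $\xi$ on $Z$ centered at the origin. Then
$$
bq\le\lambda+\gamma\,\nu(h_0).
$$
\begin{proof}
Choose a lift $h_1$ attaining $\nu(h_0)$. Put $J=(h_1)+\mm^d$, where $d$ is so large that $v(J)=\nu(h_0)$. Let $0<b'<b$ be rational and let $\mathfrak c=(\aaa\OO)^{b'}J^{1-\gamma}$. For all $\xi$ as above,
$$
\xi(h_0)>b'\xi(I)+(1-\gamma)\xi(J\OO_Z)-A_Z(\xi).
$$
Thus $h_0\in\JJ(Z,\mathfrak c|_Z)$. By Proposition \ref{restr} it lifts to $h\in\JJ(\CC^n,(1-\eta)T;\mathfrak c)$. This ideal is $G$-stable, so we may take $h$ to be semi-invariant. Then
$$
\nu(h_0)\ge v(h)>b'q+(1-\gamma)\nu(h_0)+(1-\eta)\mu-A(E).
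$$
Let $\eta\to 0$ and $b'\to b$.
\end{proof}
\end{lemma}

By the {\it length} of a segment on a line $|w|=\mathrm{const}$ in $\RR^2$ we mean the length of its projection to the first axis.

\begin{lemma}\label{segment}
If $m=1$, then $\WW$ contains a number smaller than $a$. If $m=2$, then $\WW$ contains a point with $|w|\le\lambda$, and also a segment of length at least $L/11$ on the line $|w|=a$.
\begin{proof}
Let $m=1$ and $w^0=\min\WW$. Lemma \ref{lift} applies with $h_0=z_1$, $\gamma=1$ and $b=2w^0/q$. Together with (\ref{nu}) it gives $2w^0\le\lambda+\nu_1\le2\lambda-\kappa$. So $w^0\le a-(\mu-1)-\kappa/2<a$.

Let $m=2$. Let $w'$ minimize $\frac65w_1+w_2$ on $\WW$, and denote the minimum by $bq$. By homogeneity, (\ref{thr}) holds for monomial valuations with $(\gamma_1,\gamma_2)=(\frac15,0)$. By Proposition \ref{plane} it holds for all divisorial valuations centered at the origin. Lemma \ref{lift} gives $\frac65w_1'+w_2'\le\lambda+\frac15\nu_1$, that is,
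$$
|w'|+\tfrac15\delta'\le\lambda,\qquad\text{where }\delta'=w_1'-\nu_1\ge 0 .
$$
In the same way there is $w''\in\WW$ with
$$
|w''|+\tfrac15\delta''\le\lambda,\qquad\text{where }\delta''=w_2''-\nu_2\ge 0 .
$$

Let $\ell$ be the length of the segment $\WW\cap\{|w|=\lambda\}$. Adding non-negative vectors to $w'$ and $w''$, we see that $\ell\ge\delta'/5$ and $\ell\ge\delta''/5$. The segment contains the points with first entries $w_1'$ and $\lambda-w_2''$. By (\ref{nu}),
$$
\ell\ge\lambda-w_2''-w_1'\ge\kappa-\delta'-\delta''\ge\kappa-10\ell .
$$
Hence $\ell\ge\kappa/11$. Now add all non-negative vectors with sum $\mu-1$. This gives a segment of length $\ell+\mu-1\ge L/11$ on the line $|w|=a$.
\end{proof}
\end{lemma}

\begin{lemma}\label{point}
Let $\Sigma\subset\WW\cap\{|w|=a'\}$, where $a'\le a$. Assume that $\Sigma$ is a point with $a'\ge L/2$ if $m=1$, and a segment of length at least $L/22$ if $m=2$. Then $a'=a$ and $Y$ is not terminal.
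\begin{proof}
The set $\conv(0,\Sigma)$ contains a ball of radius $L/110$. This is clear for $m=1$. For $m=2$ let $\Sigma$ have length $\ell$ and ends $w$ and $w+\ell(1,-1)$. Then $|w|\ge\ell$, so $\conv(0,\Sigma)$ contains the triangle with base $\Sigma$ and third vertex $w-\ell w/|w|$. This triangle has area $\ell^2/2$ and perimeter less than $5\ell$. So its inradius exceeds $\ell/5$.

Put $\tau=\mu+k\kappa$ and $\bar\theta=\frac1\tau(\theta_1+\kappa,\ldots,\theta_k+\kappa)$. Then $|\bar\theta|=1$ and $\tau\le 1+kL\le nL$. Let $\Delta=\conv(e_1,\ldots,e_k)$. Consider the convex body
$$
K=\big(\tfrac12\bar\theta+\tfrac12\Delta\big)\times\tfrac1{2\tau}\conv(0,\Sigma)
$$
in the hyperplane $\{w_1+\ldots+w_k=1\}$. It contains a ball of radius $1/(220n)$. By Proposition \ref{shape} its relative interior contains a point $u\in N$. This point is primitive and has positive entries, so it defines a divisor $F$ with center $P$.

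Write $u=(\frac12\bar\theta+\frac12p,\ sw)$, where $p\in\Delta$, $w\in\Sigma$ and $0<s\le\frac1{2\tau}$. Since $\widehat w=(\tau\bar\theta,w)$, we have $u\ge s\widehat w$ in each entry. By Lemma \ref{dom}, $\ord_F\ge s\cdot\ord_E$ on $\OO_X$. On the other hand,
$$
A(F)=1+sa'<1+a=A(E),
$$
so $F\ne E$. Both assertions follow from Lemma \ref{test}.
\end{proof}
\end{lemma}

We return to the theorem. If $m=1$, then by Lemma \ref{segment} the set $\WW$ contains a number $a'$ with $L/2\le a'<a$. This contradicts Lemma \ref{point}. Hence $m=2$.

Let $\Sigma$ be the segment of Lemma \ref{segment}. Lemma \ref{point} shows that $Y$ is not terminal. This proves 2).

If some $w^0\in\WW$ had $|w^0|<a$, then the segment $\frac12(w^0+\Sigma)$ would contradict Lemma \ref{point}. So the minimum of $|w|$ on $\WW$ equals $a$. By Lemma \ref{segment} it is at most $\lambda$. Therefore $\mu=1$, $\lambda=a$ and $\kappa=L\ge 1$.

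It follows that (\ref{thr}) holds for monomial valuations with $\gamma_1=\gamma_2=\frac15$ and $bq=\frac65a$. Apply Proposition \ref{plane}, and then Lemma \ref{lift} with $h_0=z_1'z_2'$. We get $\frac65a\le a+\frac15\nu(z_1'z_2')$. So there is a semi-invariant $\psi$ with
$$
\psi|_Z=z_1'z_2',\qquad v(\psi)\ge a .
$$

We may discard terms of sufficiently high order in $\psi$, and so treat it as a polynomial. Write $\psi=z_1'z_2'+z_1'h_2+z_2'h_1+g(x)$, where $h_j\in(x)$ has the character of $z_j'$. In the coordinates $z_j'+h_j$ the extra terms are replaced by $-h_1h_2$, which lies in a higher power of the ideal $(x)$. Repeating this and discarding high order terms again, we find new coordinates $(x,z)$ in which
$$
\psi=z_1z_2+g(x),\qquad v(\psi)\ge a .
$$
Now
$$
\|\dlog x_1\wedge\ldots\wedge\dlog x_k\wedge\dlog z_1\wedge\dlog\psi\|_v=A(E)-1-v(\psi)\le 0 .
$$
By (\ref{dlog}), $v(\psi)=a$ and $v$ is monomial in $x,z_1,\psi$. By the minimality of $\kappa$, the integer $a-v(z_1z_2)$ is at least $\kappa\ge 1$. Hence $v(g)=v(z_1z_2)$, and we are in Case B).
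\end{proof}
\end{theorem}

Let $\overline c$ denote the least non-negative residue of $c$ modulo $r$.

\begin{theorem}\label{dim4}
Let $(X\ni P)$ be a generic four-dimensional terminal cyclic quotient singularity. Then all its terminal blow-ups are weighted blow-ups, and one of the following holds.

$1)$ $X$ is of type $\frac1r(1,-1,c_1,c_2)$ with $\gcd(c_1,c_2,r)=1$. The weights are exactly
$$
\Big(\frac jr,\ \frac{r-j}r,\ \alpha_1,\ \alpha_2\Big),\qquad 0<j<r,
$$
where $(\alpha_1,\alpha_2)\in\frac jr(c_1,c_2)+\ZZ^2$ has positive entries and is primitive in the lattice $\ZZ^2+\ZZ\cdot\frac1r(c_1,c_2)$.

$2)$ $X$ is of type $\frac1r(c_1,c_2,c_3,1)$ with $c_1+c_2+c_3\equiv0\pmod r$. The weights are exactly
$$
\frac1r\big(\overline{jc_1},\ \overline{jc_2},\ \overline{jc_3},\ j\big),\qquad 0<j<r,
$$
where the three residues are positive with sum $r$, and the numbers $b_i=\lfloor jc_i/r\rfloor$ satisfy $b_1\equiv-1\pmod j$ and $\gcd(b_2,j)=1$ up to a permutation.
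\begin{proof}
By Proposition \ref{shape} the type is $(2,2)$ or $(3,1)$, so Theorem \ref{main} applies.

Consider type $(2,2)$. The character of $x_1$ is faithful, since no non-trivial element of $G$ moves only $z_1$ and $z_2$. This gives the stated form, and $\gcd(c_1,c_2,r)=1$ by terminality. The projection of $N$ to the last two entries has kernel $\ZZ e_1+\ZZ e_2$. So the normalized area of the triangle $\conv(e_1,e_2,u)$ is the divisibility of $\alpha$ in the image lattice. A lattice triangle has no further lattice points exactly when its normalized area is $1$.

Consider type $(3,1)$. If a non-trivial element of $G$ fixed $z_1$, then it or its inverse would have age $1$. So the character of $z_1$ is faithful, which gives the stated form. Let $u=(\theta,j/r)$ with $|\theta|=1$. The tetrahedron $\conv(e_1,e_2,e_3,u)$ contains $(\frac12\theta+\frac12\Delta)\times[0,\frac j{2r}]$. If $j\ge r$, it has an interior lattice point by Proposition \ref{shape}.

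The quotient of $N$ by the span of $e_1,e_2,e_3,u$ is cyclic of order $j$, with generator
$$
\tfrac1r(c_1,c_2,c_3,1)=\tfrac1j(b_1e_1+b_2e_2+b_3e_3+u).
$$
Here $b_1+b_2+b_3+1\equiv0\pmod j$. By White's theorem, or the terminal lemma \cite{MS}, the tetrahedron has no further lattice points exactly when $b_1,b_2,b_3,1$ are units modulo $j$ and split into two pairs with zero sums. This is the stated condition.
\end{proof}
\end{theorem}

\begin{theorem}\label{alldim}
Let $(X\ni P)$ be a generic terminal cyclic quotient singularity of type $(k,m)$, of any dimension. All its terminal blow-ups are toric if and only if $m\le 2$. If $m\ge 3$, it has infinitely many non-toric terminal blow-ups.
\begin{proof}
Combine Theorem \ref{main}, Proposition \ref{nontoric} and the last paragraph of Example \ref{ex}.
\end{proof}
\end{theorem}

By the proof of Proposition \ref{count}, generic singularities of type $(2,n-2)$ exist for every $n\ge 4$ and all large $r$. So the second alternative occurs in every dimension $n\ge 5$.

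\begin{corollary}\label{elephant}
Under the assumptions of Theorem $\ref{main}$, let $f\colon (Y,E)\to(X\ni P)$ be a canonical blow-up. Over a neighborhood of $P$ there is a divisor $S_Y\in|-K_Y|$ such that the pair $(Y,S_Y)$ is canonical. In particular, $S_Y$ is normal and has canonical singularities.
\begin{proof}
Take $\Phi$ from Example \ref{ex}. Add to it a general semi-invariant of high order with the same character, and call the result $\Phi'$. Let $S=\{\Phi'=0\}/G$. Then $K_X+S\sim0$ and $v(\Phi')=a$. So the proper transform $S_Y$ satisfies $K_Y+S_Y=f^*(K_X+S)$.

The function $\Phi'|_Z$ defines a reduced point or a node. By inversion of adjunction, $(X,S+\operatorname{div}t)$ is log canonical near $P$. Hence $A_{X,S}(F)\ge\ord_F(t)\ge1$ for every divisor $F$ with center in $\{t=0\}$. Outside $\{t=0\}$ the group $G$ acts freely, because $m\le 2$. There $X$ is smooth, and $S$ is smooth by Bertini's theorem. Thus $(X,S)$ and $(Y,S_Y)$ are canonical.

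Such a pair is purely log terminal, and $Y$ is smooth at the codimension one points of $S_Y$. By adjunction $S_Y$ is normal and klt with $K_{S_Y}\sim 0$. So it is canonical.
\end{proof}
\end{corollary}

\end{document}
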